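\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{{\mathbb C}}
\newcommand\g{{\mathfrak g}}
\newcommand\J{\mathbf{J}}
\newcommand\T{\mathbf{T}}
\newcommand\E{\mathcal{E}}
\newcommand\OO{\mathcal{O}}
\newcommand\PP{\mathcal{P}}
\newcommand\RR{\mathcal{R}}
\newcommand\Wr{\operatorname{Wr}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\ord{\operatorname{ord}}
\newcommand\p{\partial}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[]{Relative differential invariants of curves are not finitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polynomial relative differential invariants of bounded order are the differential counterpart of the covariants of a binary form. We prove that the analogue of the Gordan--Hilbert finiteness theorem is false for them. If a connected linear algebraic group acts on a smooth quasi-projective variety of dimension at least two, then for all large $k$ the algebra of polynomial relative invariants of $k$-jets of curves is not finitely generated. In particular, Halphen's projective invariants of plane curves and Sylvester's pure reciprocants are counterexamples to Hilbert's fourteenth problem. Passing to infinite order and allowing finitely many invariant derivations does not restore finite generation.

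The proof is global. We construct a compact moduli space of jets of linear series and show that a certain equivariant line bundle on it is nef. This produces relative invariants whose order of vanishing at a cusp is arbitrarily small compared with their weight, although every invariant of positive weight vanishes there.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background on finite generation}

By Gordan's theorem \cite{Go}, the covariants of a binary form of fixed degree form a finitely generated algebra. Hilbert's method \cite{Hi} gives the same for the invariants of any reductive group.

A parallel theory for differential expressions began with Halphen \cite{Ha}. He studied polynomials in the derivatives $y_2,\dots,y_k$ of a plane curve $y=y(x)$ that are reproduced, up to a factor, by projective transformations; see \cite{GG} for a modern account. Sylvester \cite{Sy} developed the subject on the model of binary forms, with the order $k$ in place of the degree of the form. His pure reciprocants are the corresponding objects for the affine group. Wilczynski \cite{Wi} treated curves in higher-dimensional projective spaces. All these polynomials are relative differential invariants \cite{FO}, and their zero sets are the invariant differential equations.

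Hilbert's theorem does not apply to them, even for a reductive group, because the stabilizer of a tangent line need not be reductive. For non-reductive groups finite generation can fail, as shown by the examples of Nagata \cite{Na}, Roberts \cite{Ro} and Daigle--Freudenburg \cite{DF}. Those actions were constructed for the purpose, and they do not decide the question for any given geometry.

The known general finiteness theorems for differential invariants allow denominators. For absolute invariants this is the global Lie--Tresse theorem of Kruglikov and Lychagin \cite{KL}. Kruglikov and Schneider \cite{KS1} interpreted polynomial relative invariants as invariant divisors, with weights in the equivariant Picard group of the space of 1-jets, and left their structure theory for later work. In \cite{KS2} they proved that, after localization, these invariants are generated by finitely many invariants and invariant derivations. They also showed by examples that the localization cannot always be omitted. One example is the action from \cite{DF}; the other is the special affine action, where the jet order is unbounded. As far as we know, the direct analogue of Gordan's theorem, with fixed order and no denominators, has been undecided for the invariants of Halphen and Sylvester. We show that it fails for them, and in fact for every linear algebraic group.

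\subsection{A setup for polynomial invariants of curves}\label{S:setup}

Let $M\subset\C P^d$ be a smooth irreducible quasi-projective variety with $\dim M\ge2$, and let $\g$ be any Lie algebra of projective vector fields tangent to $M$. By Sumihiro's theorem \cite{Su}, this covers all actions of connected linear algebraic groups on such varieties. We do not assume transitivity.

Let $\J^k=J^k(M,1)$ be the space of $k$-jets of unparametrized curves. On $\J^1=\mathbb P(TM)$ there are two $\g$-equivariant line bundles: the pullback of $\OO(1)$, and the cotangent line $K$ of the curve. Put
\[
\PP^k=\bigoplus_{a,b\in\mathbb Z}\PP^k_{a,b},\qquad \PP^k_{a,b}=H^0\bigl(\J^k,\OO(a)\otimes K^b\bigr).
\]
Sections are algebraic, hence polynomial in the jet variables of order at least two. Let $\RR^k_{a,b}\subset\PP^k_{a,b}$ be the span of the common eigenvectors of $\g$. Then $\RR^k=\bigoplus\RR^k_{a,b}$ is the \emph{algebra of polynomial relative differential invariants of order at most $k$}. We call $b$ the \emph{weight}.

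Let $\T^k$ be the manifold of $k$-jets at $0$ of parametrized curves $f\colon(\C,0)\to M$. The jets with $f'(0)\ne0$ form a principal bundle over $\J^k$, and the remaining jets have codimension $\dim M\ge2$. Hence $\PP^k_{a,b}$ consists of the regular sections $R$ of $\OO(a)$ over all of $\T^k$ such that
\begin{equation}\label{eq:weight}
R(f\circ\phi)=\phi'(0)^b\,R(f)
\end{equation}
for every reparametrization $\phi$ fixing $0$, as in \cite{De}. In particular $b\ge0$ if $R\neq0$.

\subsection{Overview of the novel results}

Our main result is the following.

\begin{theorem}\label{Th1}
There is an integer $k_*$, depending only on $M\subset\C P^d$, such that $\RR^k$ is not finitely generated for any $k\ge k_*$ and any $\g$. Moreover, $\RR^k$ is not contained in any finitely generated subalgebra of $\PP^k$.
\end{theorem}

The theorem applies to the projective, affine and conformal geometry of curves in every dimension. In the plane it reads as follows.

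\begin{cor}\label{Cor1}
For all large $k$, neither of the following algebras is finitely generated:

{\rm(i)} Halphen's algebra of projective differential invariants in $\C[y_2,\dots,y_k]$;

{\rm(ii)} the algebra of pure reciprocants, which is the kernel in $\C[a_2,\dots,a_k]$ of Sylvester's operator
\begin{equation}\label{eq:syl}
\sum_{j=3}^k\frac{j+1}2\Bigl(\sum_{i=2}^{j-1}a_ia_{j+1-i}\Bigr)\p_{a_j}
=2a_2^2\,\p_{a_3}+5a_2a_3\,\p_{a_4}+\cdots .
\end{equation}
\end{cor}

The obstruction is located at the cusps. Write $\ord_z$ for the order of vanishing at a point $z\in\T^k$.

\begin{theorem}\label{Th2}
For $k\ge k_*$ there is a jet $z\in\T^k$ with $z'(0)=0$ such that:

{\rm(i)} every element of $\PP^k$ of positive weight vanishes at $z$;

{\rm(ii)} there are nonzero relative invariants $R_j\in\RR^k$ of weights $b_j>0$ with $\ord_z(R_j)/b_j\to0$.
\end{theorem}

Theorem \ref{Th1} follows at once. Indeed, a finitely generated subalgebra of $\PP^k$ lies in one generated by finitely many bihomogeneous elements. If their weights are at most $c$, where $c\ge1$, then by (i) every element of weight $b$ of that algebra has $\ord_z\ge b/c$. This contradicts (ii). Only the weight $b$ enters this argument. So it remains valid if the grading is enlarged by other line bundles from $M$, or if non-constant multipliers are allowed.

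The substance is part (ii). Finite generation of an algebra says nothing about its subalgebra of invariants, nor conversely, so the $R_j$ must be constructed invariantly from the start. We restrict the forms of degrees $m$ and $2m$ to the curve. This gives two linear series, on which the group acts only by changes of basis. We then study jets of such pairs of series. The product of the two Wronskians is a section of a line bundle $\Omega$, and along a generic cusp it vanishes to a certain order $s$. We call a pair stable if this product vanishes to order less than $s$, and if it cannot be made a polynomial of degree less than $s$ by a change of parameter and trivialization; see Definition \ref{def:stable}.

\begin{theorem}\label{Th3}
Suppose that the dimensions of the two series satisfy \eqref{eq:dim}. For large $k$, the stable pairs of order $k$, modulo changes of parameter and trivialization, form a proper Deligne--Mumford stack. The line bundle $\Omega\otimes K^s$ on it is nef.
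\end{theorem}

Small ample perturbations of this bundle give the $R_j$. Two series are used, rather than one, to exclude complete rational curves of low degree, on which the bundle would be negative.

We also extend the negative example of \cite{KS2} in unbounded order to all actions on curves. By a \emph{relative invariant derivation} we mean a family of maps $\nabla\colon\RR^\infty_{a,b}\to\RR^\infty_{a+a_0,b+b_0}$ on $\RR^\infty=\bigcup_k\RR^k$ that has the local form $\nabla R=Q\,dR/dt+SR$. Here $Q,S$ are regular functions of parametrized jets, which may depend on $(a,b)$.

\begin{theorem}\label{Th4}
The algebra $\RR^\infty$ is not generated by finitely many invariants and finitely many relative invariant derivations.
\end{theorem}

Several ideas below have a history. Sections of unbounded degree and small vanishing order are the mechanism of Zariski's example \cite{Za} and of Roberts' example \cite{Ro}. Theorem \ref{Th2}(i) is a form of Demailly's description of the base locus of jet differentials \cite[\S6]{De}; we include a direct proof. Our stable reduction follows Langton's method \cite{La}. Quotients by graded unipotent groups were constructed in \cite{BDHK} for linearizations close to an extreme weight, whereas we need one far from it. The proof of nefness is guided by the principle of Bogomolov and McQuillan \cite{BM} that positivity along a curve forces leaves to be rational.

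Theorem \ref{Th3} combines Propositions \ref{prop:proper} and \ref{prop:nef}. Theorem \ref{Th2} combines Propositions \ref{prop:vanish} and \ref{prop:small}. Theorem \ref{Th4} is proved in Section \ref{S:der}, and Corollary \ref{Cor1} in Examples A and B. The proof does not give an explicit value of $k_*$.

\section{Stable jets of linear series}\label{S:stable}

In this section and the next we fix integers $n_1,n_2\ge2$. We put
\[
N_i=n_i-1,\qquad s=N_1+N_2,\qquad n_0=\tbinom{n_1}2+\tbinom{n_2}2,
\]
and we assume
\begin{equation}\label{eq:dim}
n_1(N_2-2N_1)>4s.
\end{equation}
In particular $n_0>s$. All fields contain $\C$.

\subsection{Pairs and equivariant line bundles}\label{S:pairs}

A \emph{pair} of order $k$ over a field $F$ is $W=(W_1,W_2)$, where $W_i$ is an $n_i$-dimensional subspace of $A=F[t]/(t^{k+1})$. We identify $A$ with the space of polynomials of degree at most $k$. Pairs form a product $\Gr_k$ of two Grassmannians.

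A pair has a Pl\"ucker vector $p\in\Lambda^{n_1}A\otimes\Lambda^{n_2}A$. Its coordinates $p_\lambda$ are indexed by two sets of exponents. Let $|\lambda|\ge0$ be the sum of all these exponents minus $n_0$, and put
\[
\iota(W)=\min\{|\lambda|:p_\lambda\ne0\},\qquad \delta(W)=\max\{|\lambda|:p_\lambda\ne0\}.
\]
These are the order at $t=0$ and the degree of the product of Wronskians $\Wr(W)=\Wr(W_1)\Wr(W_2)$. They are sums of the analogous numbers for $W_1$ and $W_2$. If $\delta(W)<s$, then $\delta(W_i)<N_i$ for some $i$, and this $W_i$ contains $1$ and $t$. Likewise, if $\iota(W)<s$, then some $W_i$ contains elements of orders $0$ and $1$.

Let $\Gamma=\Gamma_k$ be the connected solvable group of transformations
\[
\gamma=(u,\phi)\colon\ w\mapsto u^i\cdot(w\circ\phi)\quad(w\in W_i),\qquad u(0)=1,\ \ \phi(0)=0,\ \ \phi'(0)\ne0,
\]
with $u,\phi\in A$. It preserves $\iota$. The character $\tau(\gamma)=\phi'(0)$ has unipotent kernel $U$. We call $(1,ct)$ the \emph{zoom} by $c$ and write $W_c$ for the image of $W$. Then
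\[
(\gamma W)_c=\gamma_cW_c,\qquad\text{where }\gamma_c=\bigl(u(ct),\phi(ct)/c\bigr).
\]

We twist the action on Pl\"ucker vectors by $\tau^{-n_0}$. The zoom then multiplies $p_\lambda$ by $c^{|\lambda|}$, and the coordinate $p_0$ with $|\lambda|=0$ is invariant. A rational function $P$ of $p$ has \emph{type} $(a,b)$ if it is homogeneous of degree $a$ and $P(\gamma p)=\tau(\gamma)^bP(p)$. Such functions are the invariant rational sections of equivariant line bundles $\Omega^a\otimes K^b$. If $\E_1,\E_2$ are the tautological bundles and $\E=\E_1\oplus\E_2$, then $\Omega=\det\E^*\otimes K^{n_0}$.

We will twice use the following consequence of the Lie--Kolchin theorem.
\begin{itemize}
\item[(LK)] If $Z'\subsetneq Z$ are closed invariant subsets of $\Gr_k$ and $Z$ is irreducible, then the homogeneous coordinate ring of $Z$ contains a nonzero element vanishing on $Z'$ of some type $(a,b)$ with $a>0$, $b\ge0$.
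\end{itemize}

\begin{definition}\label{def:stable}
Let $Y_k\subset\Gr_k$ be the open set where $\iota<s$. A pair is \emph{short} if $\delta(\gamma W)<s$ for some $\gamma\in U$, over the algebraic closure of its field of definition. It is \emph{stable} if it lies in $Y_k$ and is not short. The set of stable pairs is denoted by $Y_k^{\rm st}$.
\end{definition}

\subsection{Rigidity of polynomial pairs}

\begin{lemma}\label{lem:rigid}
There is $k_0\ge n_0+s$ such that the following holds for $k\ge k_0$. If $\gamma\in U$, $\delta(W)<s$ and $\delta(\gamma W)\le s$, then $\gamma=1$.
\end{lemma}

\begin{proof}
We may assume that $F$ is algebraically closed. Put $\tilde W=\gamma W$. All elements of $W$ and $\tilde W$ have degree at most $2s$. Some $W_i$ contains $1$ and $t$, so $u^i\equiv\eta$ and $u^i\phi\equiv\xi$ modulo $t^{k+1}$, where $\xi,\eta$ are polynomials of degree at most $2s$. Represent the jets $\phi$ and $u$ by the series $\xi/\eta$ and $\eta^{1/i}$.

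For $w\in W_l$ we have $u^lw(\phi)\equiv\tilde w\in\tilde W_l$. The rational function $u^{2l}w(\phi)^2-\tilde w^2$ has degree bounded in terms of $s$ and vanishes to order greater than $k$. For large $k$ it is therefore zero, and $u^lw(\phi)=\tilde w$ exactly. The case $l=1$ shows that $u$ is rational. As $u^i$ is a polynomial, so is $u$. We obtain the exact identities
\begin{equation}\label{eq:wr}
\Wr(\tilde W_l)=u^{ln_l}\,(\phi')^{\binom{n_l}2}\,\Wr(W_l)\circ\phi,\qquad l=1,2.
\end{equation}

Suppose that $\phi$ has a pole of order $e\ge1$ at a finite point $q$. Since $W_2$ contains a polynomial of degree at least $N_2$, we have $2\ord_qu\ge eN_2$. By \eqref{eq:wr} and \eqref{eq:dim},
\[
\ord_q\Wr(\tilde W_1)\ge\tfrac12en_1N_2-(e+1)\tbinom{n_1}2-es\ge e\bigl(\tfrac12n_1(N_2-2N_1)-s\bigr)>s.
\]
This contradicts $\delta(\tilde W)\le s$, so $\phi$ is a polynomial. Now \eqref{eq:wr} gives $s\ge(n_1+2n_2)\deg u+n_0\deg\phi'$. Hence $u$ and $\phi'$ are constant, and $\gamma=1$.
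\end{proof}

From now on $k\ge k_0$. By the lemma, the element $\gamma$ in the definition of a short pair is unique, and \emph{a pair with $\delta=s$ is not short}.

\subsection{Stable models}

A \emph{valued field} will mean an algebraically closed field with a nontrivial non-archimedean absolute value that is trivial on $\C$. A pair $W$ over a valued field has a reduction $\overline W$ over the residue field. Put $\|p\|=\max|p_\lambda|$ and
\[
h_W(r)=\max_\lambda\bigl(\log|p_\lambda|+|\lambda|\,r\bigr).
\]
This function is convex and piecewise linear. At $r=\log|c|$ its left slope is $\iota(\overline{W_c})$ and its right slope is $\delta(\overline{W_c})$. If $\iota(W)<s\le\delta(W)$, there is a unique point $r(W)$ where the left slope is less than $s$ and the right slope is at least $s$. We call it the \emph{critical radius}.

\begin{lemma}\label{lem:models}
Let $W$ be a pair over a valued field $F$ with $\overline W\in Y_k$.

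{\rm(i)} If $\gamma\in U(F)$ and $\overline{\gamma W}\in Y_k$, then $\gamma$ has integral coefficients.

{\rm(ii)} If $W$ is short, then so is $\overline W$.

{\rm(iii)} If $\overline W$ is stable, then for all $\gamma\in\Gamma(F)$ and $s-1\le\sigma\le s$,
\[
\|\gamma p\|\ge|\tau(\gamma)|^\sigma\,\|p\|.
\]
\end{lemma}

\begin{proof}
(i) Otherwise there is $c$ with $|c|<1$ such that $\gamma_c$ is integral and has nontrivial reduction. By convexity, the reductions of $W_c$ and $\gamma_cW_c$ both have $\delta<s$. This contradicts Lemma \ref{lem:rigid}.

(ii) If $\gamma\in U(F)$ and $\delta(\gamma W)<s$, then $\delta(\overline{\gamma W})<s$. So $\overline{\gamma W}\in Y_k$, and $\gamma$ is integral by (i).

(iii) Write $\gamma$ as $\gamma'\in U$ followed by a zoom, and put $W'=\gamma'W$. Then $\log\|\gamma p\|=h_{W'}(\log|\tau(\gamma)|)$. By (ii), $W$ is stable, so $r_0=r(W')$ is defined. The function $h_{W'}(r)-\sigma r$ attains its minimum at $r_0$.

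If $r_0>0$, then $\delta(\overline{W'})<s$. In that case $\gamma'$ is integral by (i) and $\overline W$ is short, which is false. So $r_0\le0$. The zooms of $W$ and $W'$ to radius $r_0$ both have reduction in $Y_k$, and (i) gives $h_{W'}(r_0)=h_W(r_0)$. The slopes of $h_W$ on $r<0$ are at most $s-1$. Hence $h_W(r_0)-\sigma r_0\ge h_W(0)=\log\|p\|$.
\end{proof}

\begin{prop}\label{prop:proper}
The set $Y_k^{\rm st}$ is open, and $\mathcal X_k=[Y_k^{\rm st}/\Gamma_k]$ is a proper Deligne--Mumford stack.
\end{prop}

\begin{proof}
The short locus is constructible, and by Lemma \ref{lem:models}(ii) it is closed in $Y_k$. Suppose that $W$ and $\gamma W$ both have stable reduction. Then Lemma \ref{lem:models}(iii), applied in both directions, is an equality for all $\sigma\in[s-1,s]$. Hence $|\tau(\gamma)|=1$, and $\gamma$ is integral by part (i). Thus the action on $Y_k^{\rm st}$ is proper. Its stabilizers are affine and proper, hence finite. So $\mathcal X_k$ is a separated Deligne--Mumford stack.

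It remains to prove stable reduction. Let $W$ be stable over $F_0=\Bbbk((\epsilon))$, where $\Bbbk$ is algebraically closed and $\log|\epsilon|=-1$. The denominator $q$ of $r_1=r(W)\in\mathbb Q$ is bounded in terms of $k$. Put $c=\epsilon^{-r_1}$. Then $\overline{W_c}\in Y_k$, and we are done unless this pair is short.

In that case let $\bar\gamma\in U(\Bbbk)$ be the unique element with $\delta(\bar\gamma\overline{W_c})<s$. The numbers $|\lambda|$ of the nonzero coordinates of $\overline{W_c}$ are congruent modulo $q$. So $\overline{W_c}$ is fixed by the zooms by $q$-th roots of unity, and by uniqueness $\bar\gamma$ commutes with these zooms. Therefore $\gamma_1=\bar\gamma_{1/c}$ is defined over $F_0$. By construction, $r_2=r(\gamma_1W)>r_1$.

Repeat this step. If the process never stops, then $r_j\to\infty$, because the denominators are bounded. So $\gamma_j\to1$, and the products $\gamma_j\cdots\gamma_1$ converge to some $\gamma\in U(F_0)$. All $\gamma_i$ with $i\ge j$ become integral after the zoom to radius $r_j$. Hence the left slope of $h_{\gamma W}$ at each $r_j$ is less than $s$. This means $\delta(\gamma W)<s$, contrary to the stability of $W$.
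\end{proof}

\section{Positivity of the critical line bundle}\label{S:nef}

\begin{prop}\label{prop:nef}
For all large $k$, the bundle $L=\Omega\otimes K^s$ has nonnegative degree on every smooth projective curve mapping to $\mathcal X_k$.
\end{prop}

The proof is a compactness argument on the space of pairs of infinite order. It treats polynomial, non-rational and rational pairs separately.

\subsection{Test curves}

A \emph{test curve} of order $k$ is a morphism from a smooth connected projective curve $B$ to $[Y_k/\Gamma_k]$. Torsors under $\Gamma_k$ are Zariski locally trivial. So a test curve is given by a \emph{generic member} $W\in Y_k(\C(B))$ and elements $\gamma_\beta\in\Gamma_k(\C(B))$, $\beta\in B$, almost all trivial, such that the reduction of $\gamma_\beta W$ at $\beta$ lies in $Y_k$.

Put $\omega=\deg\Omega|_B$ and $\kappa=\deg K|_B$. With $|\cdot|_\beta=\exp(-\ord_\beta)$ we have
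\begin{equation}\label{eq:deg}
\deg L|_B=\omega+s\kappa=\sum_{\beta\in B}\log\bigl(\|\gamma_\beta p\|_\beta\,|\tau(\gamma_\beta)|_\beta^{-s}\bigr).
\end{equation}
Call the test curve \emph{bad} if $\omega+s\kappa<0$. The nonzero elements of a pair in $Y_k$ have order less than $2s$. So truncation gives equivariant affine bundles $Y_{k+1}\to Y_k$. It preserves $\omega$ and $\kappa$.

\begin{lemma}\label{lem:slopes}
On a bad test curve $\kappa<0$. The bundles $\E_1,\E_2$ have filtrations whose quotients are line bundles of degree at most $0$, and $\deg\E>-c_0|\kappa|$, where $c_0=n_0+s$.
\end{lemma}

\begin{proof}
Filter $\E_i$ by the order of vanishing at $t=0$ in the generic member. The leading coefficient embeds the quotient corresponding to order $a$ into $K^a$. Adding degrees gives $n_0\kappa-\omega=\deg\E\le(n_0+\iota(W))\kappa$, that is, $\omega+\iota(W)\kappa\ge0$. Since $\iota(W)<s$ and the curve is bad, $\kappa<0$ and $\omega<s|\kappa|$. The assertions follow.
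\end{proof}

Let $Y_\infty=\varprojlim Y_k$ and $\Gamma_\infty=\varprojlim\Gamma_k$. The scheme $Y_\infty$ parametrizes pairs of subspaces of $F[[t]]$ with $\iota<s$. It is covered by the finitely many affine charts $p_\lambda\ne0$, $|\lambda|<s$.

Call a point $y\in Y_\infty$, not necessarily closed, \emph{good} if it lies over a constructible set $\Sigma\subset Y_l$, for some $l\ge k_0$, with the following property. If a bad test curve of any order $k\ge l$ has a generic member lying over $\Sigma$, then that member is short.

We will show that every point is good. This implies Proposition \ref{prop:nef}. Indeed, $Y_\infty$ is compact in the constructible topology \cite{Ho}, so finitely many such sets $\Sigma$ cover it. Let $k$ exceed all their orders $l$. Since $Y_\infty\to Y_k$ is surjective, every bad test curve of order $k$ then has a short generic member, and so does not map to $\mathcal X_k$.

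We represent a point $y$ by a pair $W$ over an algebraically closed field $F$.

\subsection{Polynomial pairs}

\begin{lemma}\label{lem:poly}
If the truncation of $y$ to order $k_0$ is $\Gamma$-equivalent to a pair with $\delta\le s$, then $y$ is good.
\end{lemma}

\begin{proof}
Let $\Sigma\subset Y_{k_0}$ be the constructible set of such truncations. Consider a bad test curve of order $k$ with generic member over $\Sigma$. After passing to a finite cover of $B$ and changing the generic member $W$, we may assume that its truncation to order $k_0$ has $\delta\le s$.

Suppose first that this truncation has $\delta=s$. We work at order $k_0$, and choose $\lambda$ with $|\lambda|=s$ and $p_\lambda\ne0$. At each place $\beta$, let $\gamma$ be the zoom to the critical radius. The reduction of $\gamma W$ has $\iota<s$ and $\delta=s$, so it is stable. By Lemma \ref{lem:models}(iii),
\[
\|\gamma_\beta p\|_\beta\,|\tau(\gamma_\beta)|_\beta^{-s}\ge\|\gamma p\|_\beta\,|\tau(\gamma)|_\beta^{-s}\ge|p_\lambda|_\beta .
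\]
Now \eqref{eq:deg} and the product formula give $\omega+s\kappa\ge0$, a contradiction.

So the truncation to order $k_0$ has $\delta<s$. Assume inductively that the truncation to order $j$ has $\delta<s$, where $k_0\le j<k$, and work at order $j+1$. Write $\gamma_\beta$ as a zoom followed by an element of $U$. By Lemma \ref{lem:models}(i), that element is integral modulo $t^{j+1}$. After multiplying it by an element regular at $\beta$, we may assume that it has the form $(1+\alpha t^{j+1},\,t+\alpha't^{j+1})$. A transformation of this form adds to $w\in W_i$ the term
\begin{equation}\label{eq:top}
\bigl(\alpha\,i\,w(0)+\alpha'\,w'(0)\bigr)\,t^{j+1}.
\end{equation}

Let $\mathcal S\subset\E^*$ be the subbundle generically spanned by the two functionals $w\mapsto i\,w(0)$ and $w\mapsto w'(0)$. They are generically independent, since some $W_i$ has elements of orders $0$ and $1$. Their wedge product is a regular section of $\Lambda^2\E^*\otimes K$, so $\deg\mathcal S\ge0$. By \eqref{eq:top}, the coefficient of $t^{j+1}$ defines a regular section $\theta$ of $(\E^*/\mathcal S)\otimes K^{j+1}$.

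By Lemma \ref{lem:slopes}, every quotient bundle of $\E^*$ has nonnegative degree. Hence every line subbundle of $\E^*/\mathcal S$ has degree at most $\deg\E^*<c_0|\kappa|$. Since $j+1>c_0$, we get $\theta=0$. So a transformation \eqref{eq:top} removes the coefficient of $t^{j+1}$ from the generic member, and its truncation to order $j+1$ then has $\delta<s$. By induction, $W$ is short.
\end{proof}

\subsection{Non-rational pairs}

Put $W_*=W_1W_1+W_2\subset F[[t]]$. Let $E\subset F((t))$ be the field generated over $F$ by the ratios of elements of $W_*$. It has positive transcendence degree.

\begin{lemma}\label{lem:nonrat}
If $E$ is not a field of rational functions in one variable, then $y$ is good.
\end{lemma}

\begin{proof}
We define \emph{derived series}, each with a bidegree $(a,b)$. We start from $W_*$, of bidegree $(1,0)$. From a series $V$ of bidegree $(a,b)$ we may pass to the span $V^m$ of its $m$-fold products, of bidegree $(ma,mb)$. We may also pass to the span of its $j$-fold Wronskians, of bidegree $(ja,jb+\binom j2)$. A derived series is the image of a differential operator on $(W_1^{\otimes2}\oplus W_2)^{\otimes a}$, and its elements transform by $v\mapsto u^{2a}(\phi')^b\,v\circ\phi$.

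Suppose that $y$ has a nonzero derived series with $b>2c_0a$. Some Taylor coefficient of the operator is then nonzero on an open set $\Sigma\subset Y_l$ containing the image of $y$. On a bad test curve with generic member over $\Sigma$, the first nonvanishing coefficient gives a nonzero map
\[
(\E_1^{\otimes2}\oplus\E_2)^{\otimes a}\to K^{b'},\qquad b'\ge b.
\]
By Lemma \ref{lem:slopes}, the source is filtered by line bundles of degree at least $-2c_0a|\kappa|$. So there is no such map, and $y$ is good. It therefore suffices to find nonzero derived series with $b/a$ arbitrarily large.

If $E$ has transcendence degree at least two, then $j=\dim W_*^m\ge\binom{m+2}2$. The Wronskian of a basis of $W_*^m$ is nonzero and has $b/a=(j-1)/2m$, which tends to infinity.

Otherwise $E=F(C)$ for a smooth projective curve $C$ of genus $g\ge1$. Up to a common factor, each derived series is a linear series on $C$. Suppose that $V$ defines a birational map, as $W_*$ does. Let its moving part consist of sections of a line bundle $\mathcal M$ of degree $e$, and let $\mathfrak c$ be the conductor of the image curve. For large $m$, the space $V^m$ contains $H^0(C,\mathcal N)$, where $\mathcal N=\mathcal M^m(-\mathfrak c)$.

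Put $j=\deg\mathcal N-2g$. For every $q\in C$, the subspace $H^0(\mathcal N(-jq))$ has codimension $j$ and base divisor exactly $jq$. So the $j$-fold Wronskians of $H^0(\mathcal N)$ generate $\mathcal N^j\otimes K_C^{j(j-1)/2}$ and define an injective map of $C$. Consequently the $j$-fold Wronskians of $V^m$ form a birational series. Since $g\ge1$, its moving part has degree $e'\ge j\deg\mathcal N$. Its bidegree $(a',b')$ satisfies
\[
\frac{b'}{a'}=\frac ba+\frac{j-1}{2ma},\qquad \frac{e'}{a'}\ge\frac{me-\deg\mathfrak c}{ma}.
\]
As $m\to\infty$, the right-hand sides tend to $b/a+e/2a$ and $e/a$. Iterating with $m$ large enough at each step, we keep $e/a$ bounded away from zero and make $b/a$ arbitrarily large.
\end{proof}

\subsection{Rational pairs}

\begin{lemma}\label{lem:rat}
If $E=F(\mathbb P^1)$, then $y$ is good.
\end{lemma}

\begin{proof}
\emph{Step 1: the flex divisor.} Fix a nonzero $w\in W_1$ and put $V_i=w^{-i}W_i\subset E$. Let $q\in\mathbb P^1$ have local parameter $x$. Let $m_q$ be the least integer such that $x^{m_q}V_1$ and $x^{2m_q}V_2$ are regular at $q$. Let $\iota_q$ be the order at $q$ of the Wronskian of this pair; it does not depend on $w$. With $e=\sum m_q$, the space $V_i$ consists of sections of $\OO(ie)$. Hence $2e\ge N_2$, and \eqref{eq:dim} gives
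\begin{equation}\label{eq:total}
\sum_q\iota_q=n_1(e-N_1)+n_2(2e-N_2)>2s.
\end{equation}

The inclusion $E\subset F((t))$ is a map from the formal disc to $\mathbb P^1$. We apply the next observation to this disc, and later to an analytic one. Let a point $t_0$ of the disc map to $q$, and write $W_i=v^ix^{im_q}V_i$. Suppose that $W$ is regular at $t_0$ and $\ord_{t_0}\Wr(W)<s$. Ramification at $t_0$ would make this order at least $n_0>s$, so the map is unramified. Then $v$ is regular, by minimality of $m_q$. A zero of $v$ would contribute at least $n_1+2n_2>s$. Therefore
\begin{equation}\label{eq:local}
v(t_0)\ne0,\qquad \ord_{t_0}\Wr(W)=\iota_q .
\end{equation}

Suppose that $\sum_{q\ne q_0}\iota_q\le s$ for some $q_0$. Then $\iota_{q_0}>s$, so the origin does not map to $q_0$. Take a coordinate $T$ on $\mathbb P^1$ with a pole at $q_0$ and a zero at the image of the origin. Put $g=\prod_{q\ne q_0}(T-T(q))^{m_q}$. Then $(gV_1,g^2V_2)$ is a pair of spaces of polynomials in $T$ with $\delta\le s$. By \eqref{eq:local} it is $\Gamma_\infty$-equivalent to $W$, and Lemma \ref{lem:poly} applies.

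We may therefore assume that there is no such $q_0$. Together with \eqref{eq:total}, this gives
\begin{equation}\label{eq:count}
\sum_q\min(2\iota_q,\,2s+1)\ge4s+2.
\end{equation}

\emph{Step 2: a covariant.} Call a sequence of $2s+1$ ordered pairs $(q_j,q_j')$ \emph{admissible} if $q_j\ne q_j'$ for all $j$ and each point $q$ occurs at most $2\iota_q$ times in total. There are finitely many such sequences, and at least one. Indeed, by \eqref{eq:count} we can list $4s+2$ points, with each $q$ repeated consecutively at most $\min(2\iota_q,2s+1)$ times, and pair the $j$-th entry with the $(j+2s+1)$-th.

Let $\nu$ be the number of admissible sequences. Choose $h_j\in E$ with divisor $q_j-q_j'$, and put
\[
\Psi(t)=\prod_{\text{admissible}}\Bigl(\Wr(W)^2\prod_{j=1}^{2s+1}\frac{dh_j/dt}{h_j}\Bigr).
\]
By \eqref{eq:local}, this is a nonzero power series. It depends only on the Pl\"ucker vector of $W$, and is homogeneous of degree $2\nu$ in it.

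We claim the following. Suppose that $F$ is a complete valued field, that $\|p\|=1$, and that $W$ is an integral point of $Y_\infty$. Then
\begin{equation}\label{eq:schwarz}
\text{all Taylor coefficients of $\Psi$ have absolute value at most $1$.}
\end{equation}
Indeed, the $W_i$ have bases with integral coefficients, so their elements converge on the open unit disc. The elements of $E$ are meromorphic there. The series $\Wr(W)$ has integral coefficients, and it has $\iota(\overline W)<s$ zeros in the disc. So \eqref{eq:local} holds at every point of the disc, and admissibility shows that $\Psi$ has no poles. For the Gauss norm of radius $\rho<1$ we have $|\Wr(W)|_\rho\le1$, and $|h'/h|_\rho\le1/\rho$ for every nonzero meromorphic function $h$. Hence $|\Psi|_\rho\le\rho^{-(2s+1)\nu}$. Letting $\rho\to1$ proves \eqref{eq:schwarz}.

\emph{Step 3: spreading out.} Let $Z_l\subset Y_l$ be the smallest closed invariant subset containing the image of $y$. It is irreducible, and $Z=\varprojlim Z_l$ is an integral scheme. The generic point of $Z$ is a translate of $y$, so Step 2 applies to it. The construction of $\Psi$ involves no choices, and so commutes with field automorphisms and with $\Gamma_\infty$. Thus the first nonzero Taylor coefficient $\psi$ of $\Psi$ is a rational function on the cone over $Z$, of some type $(2\nu,b)$ with $b\ge(2s+1)\nu$.

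Let $D$ be the coordinate ring of a chart of $Z$. The construction uses finitely many elements algebraic over $\C(Z)$. These are the coefficients expressing a coordinate $T$ through $W$, the coefficients of bases of the $V_i$, and the points $q$ with $\iota_q>0$. Adjoin them to $D$, together with the inverses of the finitely many leading coefficients, resultants and differences whose nonvanishing is used. The resulting finitely generated $D$-algebra contains the Taylor coefficients of all the series involved. All geometric points of some nonempty principal open subset of $\operatorname{Spec}D$ lift to it \cite[Prop.\,5.23]{AM}. At these points and at their translates the pair is rational with the same multiplicities $\iota_q$, and $\Psi$ specializes to the corresponding $\Psi$.

These translates form an invariant open set defined at finite order. By (LK) there is a nonzero form $\Theta$ on $Z$, of some type, such that $\psi$ is regular and the specialization property holds wherever $\Theta\ne0$.

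\emph{Step 4: integrality.} We claim that for every $r\ge1$ the function $\Theta\psi^r$ is integral over the coordinate ring $D$ of each chart of $Z$. It suffices to show that it lies in every valuation ring $\mathfrak o$ of $\C(Z)$ containing $D$. Note that $\psi\in D[1/\Theta]$. So this is clear if $\Theta$ is a unit of $\mathfrak o$.

Otherwise, the formula
\[
\mathsf v(\xi)=\sup\{i/j:\ i\in\mathbb Z,\ j\ge1,\ \xi^j\in\Theta^i\mathfrak o\}
\]
defines a valuation $\mathfrak o[1/\Theta]\to\mathbb R\cup\{\infty\}$. It is nonnegative on $\mathfrak o$, and $\mathsf v(\Theta)=1$. Divide by its support and embed the quotient into a complete valued field. This gives an integral point of $Z$ at whose generic fiber $\Theta\neq0$. By \eqref{eq:schwarz}, $\mathsf v(\psi)\ge0$. Hence $\mathsf v(\Theta\psi^r)>0$, which forces $\Theta\psi^r\in\mathfrak o$.

Choose $r$ so large that the type $(a',b')$ of $\Theta\psi^r$ satisfies $b'>sa'$. This function and its finitely many integral equations are defined on some $Z_l$. Let $\Sigma\subset Z_l$ be the open set where it is regular and nonzero. This set is invariant and nonempty, so it contains the image of $y$. On a test curve with generic member over $\Sigma$, the function gives a nonzero section of $\Omega^{a'}\otimes K^{b'}$, which is regular by integrality. So $a'\omega+b'\kappa\ge0$. If $\kappa<0$, this implies $\omega+s\kappa>0$. By Lemma \ref{lem:slopes}, the test curve is not bad.
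\end{proof}

Lemmas \ref{lem:nonrat} and \ref{lem:rat} show that all points of $Y_\infty$ are good. This completes the proof of Proposition \ref{prop:nef}.

\section{Relative invariants at a cusp}

We return to the setup of Section \ref{S:setup} and fix a point $x\in M$.

\subsection{Vanishing at singular jets}

\begin{prop}\label{prop:vanish}
If $R\in\PP^k_{a,b}$ with $b>0$, then $R(z)=0$ whenever $z'(0)=0$.
\end{prop}

\begin{proof}
We may assume $k\ge3$. Since $\C[[t^2,t^3]]=\C+t^2\C[[t]]$, we can write $z=\Phi\circ z_0$, where $z_0=(t^2,t^3)$ and $\Phi\colon(\C^2,0)\to M$ is a holomorphic germ. Then $Q(f)=R(\Phi\circ f)$ is a polynomial on jets of plane curves through the origin, and it satisfies \eqref{eq:weight}.

Decompose $Q$ under the scalings $\operatorname{diag}(c^2,c^3)$ of the plane. They act on $z_0$ as reparametrizations, so only the component of degree $b$ can be nonzero at $z_0$. Replace $Q$ by this component. Then $Q$ is invariant under $f\mapsto\operatorname{diag}(c^2,c^3)f(t/c)$. Letting $c\to0$, we see that $Q$ has the constant value $Q(z_0)$ on the affine space of curves
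\[
(t^2+c_1t,\ t^3+c_2t^2+c_3t).
\]
This space contains $f=((1+t)^2-1,\,(1+t)^3-1)$. The infinitesimal reparametrization $\xi=((1+t)^{-1}-1)\p_t$ moves $f$ in the direction $(-2t,\,-3t-3t^2)$, which is tangent to the space. So the derivative of $Q$ along $\xi$ vanishes at $f$. By \eqref{eq:weight}, this derivative equals $-bQ(f)$. Hence $Q(z_0)=0$.
\end{proof}

\subsection{The order sequence of a generic cusp}

Let $S_m$ be the space of restrictions to $M$ of forms of degree $m$. We regard its elements as functions near $x$. By B\'ezout's theorem, a nonzero element of $S_m$ has multiplicity at most $m\deg M$ at $x$, where $\deg M$ is the degree of the closure of $M$.

\begin{lemma}\label{lem:cusp}
Let $m\ge4\deg M$ and $n=\dim S_m$. For a generic germ $z$ with $z(0)=x$ and $z'(0)=0$, the orders of the functions $v\circ z$, $v\in S_m\setminus0$, are $0,2,3,\dots,n$.
\end{lemma}

\begin{proof}
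Use local coordinates centered at $x$, and work modulo $t^{n+1}$. On a dense open set of jets $z$, the set of orders not exceeding $n$ is constant. It contains $0$ but not $1$. Suppose that it omits an integer in $[2,n]$, and let $j$ be the least one. Then
\[
V(z)=\{v\in S_m:\ord(v\circ z)\ge j\}=\{v\in S_m:\ord(v\circ z)>j\}
\]
has codimension $j-1<n$ and depends holomorphically on $z$.

Vary $z$ in a direction $\zeta=O(t^2)$, and vary $v\in V(z)$ accordingly. Then
\[
\dot v\circ z+dv(\zeta)\equiv0\pmod{t^{j+1}},\qquad \dot v\in S_m.
\]
So $dv(\zeta)$ never has order exactly $j$. We may multiply $\zeta$ by powers of $t$, so this order is always greater than $j$. Hence $\dot v\in V(z)$, and $V(z)=V$ does not depend on $z$.

By continuity, the elements of $V$ have order greater than $j$ along all germs $t^2\xi$, where $\xi$ is a constant vector. So their multiplicity at $x$ exceeds $l=\lfloor j/2\rfloor$. Since $V\neq0$, we get $l<m\deg M$. Moreover, the $l$-jets of elements of $S_m$ span a space of dimension at most $j-1\le2l$. But $S_m$ contains all polynomials of degree at most $m$ in two affine functions with independent differentials at $x$. Therefore $\binom{\min(l,m)+2}2\le2l$. This is false for $l\le m$. It is also false for $m<l<m\deg M$, because $m\ge4\deg M$.
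\end{proof}

\subsection{Invariants with small order of vanishing}

Put $n_1=\dim S_m$ and $n_2=\dim S_{2m}$. As $m\to\infty$, the ratio $n_2/n_1$ tends to $2^{\dim M}\ge4$. So we can fix $m\ge4\deg M$ such that \eqref{eq:dim} holds. Choose $k_*\ge k_0$ such that Proposition \ref{prop:nef} holds for all $k\ge k_*$.

\begin{prop}\label{prop:small}
Let $k\ge k_*$, and let $z\in\T^k$ be a generic jet with $z(0)=x$, $z'(0)=0$. There are nonzero $R_j\in\RR^k$ of weights $b_j>0$ with $\ord_z(R_j)/b_j\to0$.
\end{prop}

\begin{proof}
\emph{Step 1: from pairs to relative invariants.} Fix bases of $S_m$ and $S_{2m}$, and a local generator $\mathsf e$ of $\OO(m)$. For $f\in\T^k$, pull back $S_m/\mathsf e$ and $S_{2m}/\mathsf e^2$ by $f$ and take wedge products. This gives a vector $p(f)$, regular in $f$. Where it is nonzero, it is the Pl\"ucker vector of a pair $W(f)$. By Lemma \ref{lem:cusp},
\[
p(z)\ne0,\qquad \iota(W(z))=N_1+N_2=s.
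\]
The elements of $S_m$ and of $S_{2m}$ are independent along a generic germ through $x$, so the Wronskians are not identically zero, and $p_0(f)\ne0$ for generic $f$. From now on $W$ and $p$ denote the pair and the vector over the field $\C(\T^k)$.

Let $Z\subset\Gr_k$ be the closure of the union of the $\Gamma$-orbits of the $W(f)$; it is irreducible. Let $P$ be a nonzero rational function of type $(a,b)$ on the cone over $Z$. Then $R(f)=P(p(f))$ is a nonzero rational section of $\OO(m(n_1+2n_2)a)$ satisfying \eqref{eq:weight} with weight $n_0a+b$. A linear transformation preserving the closure of $M$ only changes the two bases, and so multiplies $p$ by a constant. Thus $R$ is an eigenvector of $\g$.

\emph{Step 2: the stable model at the cusp.} Consider the discrete valuation $\ord_z$ of $\C(\T^k)$. For it, $\|p\|=1$ and $\overline W=W(z)$. The function $h_W$ has left slope $s$ at $0$, and slope $0$ near $-\infty$. So there is $r_0<0$ at which the left slope is less than $s$ and the right slope equals $s$. Let $\gamma$ be the zoom to radius $r_0$. The reduction of $\gamma W$ has $\iota<s$ and $\delta=s$, so it is stable, and
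\begin{equation}\label{eq:cuspmodel}
\log|\tau(\gamma)|=r_0,\qquad \log\|\gamma p\|=sr_0 .
\end{equation}
In particular, $W$ is stable, and $Z^{\rm st}=Z\cap Y_k^{\rm st}$ is dense in $Z$.

\emph{Step 3: sections on a projective model.} By Proposition \ref{prop:proper} and \cite{KM}, the stack $[Z^{\rm st}/\Gamma]$ has a coarse space, which is a proper algebraic space. Some powers $\Omega^\ell$ and $K^\ell$ descend to it \cite{KV}. By Chow's lemma \cite{Kn}, it is the image of a normal projective variety $X$ under a birational morphism. The stack has a finite surjective cover by a scheme \cite[Th.\,16.6]{LM}, so every curve in $X$ has a finite cover that lifts to the stack. By Proposition \ref{prop:nef}, the bundle $L^\ell$ is nef on $X$.

Take an effective ample divisor $H$ on $X$. Its image in the coarse space is a proper closed subset. By (LK), there is a nonzero form $Q$ on $Z$, of some type $(a_0,b_0)$, vanishing over this subset. After passing to a power, we may assume that $\ell$ divides $a_0$ and $b_0$, and that the divisor of $Q$ on $X$ is at least $H$. After multiplying by a power of $p_0^\ell$, we may also assume $0\le b_0\le sa_0$. Let $Q_1$ be the regular section obtained by dividing $Q$ by the canonical section of $\OO_X(H)$.

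For each $j\ge1$, the bundle $L^{j\ell}(H)$ is ample. So some power $\bigl(L^{j\ell}(H)\bigr)^{d_j}$, $d_j\ge1$, has a section that does not vanish at the center of $\ord_z$ on $X$. Multiplying it by $Q_1^{d_j}$, we get a regular section $P_j$ on $X$ of type
\[
(a,b)=d_j\,(j\ell+a_0,\ j\ell s+b_0).
\]
For large $j$ we have $s-1\le b/a\le s$. Put $R_j(f)=P_j(p(f))$.

\emph{Step 4: regularity and order.} Let $v$ be a discrete valuation of $\C(\T^k)$, and put $|\cdot|=\exp(-v)$. By Proposition \ref{prop:proper}, there is $\gamma$, over a valued extension field, such that $\gamma W$ has stable reduction. Write $v_X(P_j)\ge0$ for the valuation of $P_j$ relative to a local generator at the center of $v$ on $X$. The coarse space is separated, so the two maps to it from the valuation ring, through $X$ and through $Z^{\rm st}$, coincide. Hence $\log\bigl(|P_j(\gamma p)|/\|\gamma p\|^a\bigr)=-v_X(P_j)$, and
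\begin{equation}\label{eq:order}
v(R_j)=v_X(P_j)-a\log\|\gamma p\|+b\log|\tau(\gamma)| .
\end{equation}

Let $v$ correspond to a prime divisor of $\T^k$, and choose the generator $\mathsf e$ near that divisor. Then $\|p\|\le1$. Apply Lemma \ref{lem:models}(iii) to $\gamma W$ and $\gamma^{-1}$, with $\sigma=b/a$. It gives $\|\gamma p\|^a|\tau(\gamma)|^{-b}\le\|p\|^a\le1$. So $v(R_j)\ge0$. Since $\T^k$ is smooth, $R_j$ is regular, and therefore $R_j\in\RR^k$.

Finally, take $v=\ord_z$. By \eqref{eq:cuspmodel} and \eqref{eq:order},
\[
\ord_z(R_j)=d_j\bigl(v_X(Q_1)+(b_0-sa_0)\,r_0\bigr).
\]
The bracket does not depend on $j$, whereas the weight of $R_j$ is at least $d_j\,j\ell$. The proposition follows.
\end{proof}

This completes the proofs of Theorems \ref{Th2} and \ref{Th1}.

\subsection{Invariant derivations}\label{S:der}

\begin{proof}[Proof of Theorem \ref{Th4}]
Let $\mu(R)$ be the order of vanishing of $R$ at the constant jet at $x$. In local coordinates centered at $x$, it is the lowest degree of $R$ in the variables $f(0),f'(0),f''(0),\dots$. The operator $d/dt$ does not decrease $\mu$. Any function of positive weight under $t\mapsto ct$ has $\mu\ge1$.

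Take finitely many bihomogeneous invariants and finitely many derivations. Let $c_1\ge1$ bound the weights $b$ of the invariants and the shifts $b_0$ of the derivations. The inequality $b\le c_1\mu$ holds for the chosen invariants. It is preserved by products and by sums within one bidegree. We check that it is preserved by $\nabla R=Q\,dR/dt+SR$. Taking homogeneous components, we may assume that $Q$ and $S$ have weights $b_0-1$ and $b_0$.
\begin{itemize}
\item If $b_0\le0$, then $b$ does not increase and $\mu$ does not decrease.
\item If $b_0\ge2$, then $\mu$ increases by at least one.
\item If $b_0=1$ and $b=0$, then $\nabla R$ has weight $1$, so $\mu(\nabla R)\ge1$.
\item If $b_0=1$ and $b>0$, then $Q$ is a function on $M$ and $S$ is linear in $f'$. Under a reparametrization with $\phi'(0)=1$, the expression $\nabla R$ changes by $b\phi''(0)QR$. So $QR=0$, and $\mu$ increases by at least one.
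\end{itemize}

Now let $n=\dim S_m\ge\binom{m+2}2$. The Wronskian of $S_m$ is a relative invariant of weight $\binom n2$. Choose a basis of $S_m$ whose lowest-order terms at $x$ are linearly independent. The Wronskian of these terms is not identically zero, and their degrees are at most $m\deg M$. So the Wronskian of $S_m$ has $\mu\le nm\deg M$. For large $m$ it violates the inequality $b\le c_1\mu$.
\end{proof}

\subsection{Example A: Curves in the projective plane}

Let $M=\C P^2$ and $G=SL(3,\C)$. Then $\J^1$ is the flag variety $G/G_1$, where $G_1$ is the Borel subgroup fixing the 1-jet $x=y=y_1=0$. The bundles $\OO(1)$ and $K$ form a basis of its Picard group, which is the character group of $G_1$; compare \cite{KS1}.

Restriction to the fiber over this 1-jet identifies $\RR^k$ with the span of the $G_1$-eigenvectors in $\C[y_2,\dots,y_k]$. This is Halphen's algebra. Equivalently, it is the ring of invariants of the Heisenberg group generated by
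\[
y\p_x,\qquad x^2\p_x+xy\p_y,\qquad xy\p_x+y^2\p_y .
\]
Theorem \ref{Th1} gives Corollary \ref{Cor1}(i). For $M=\C P^d$, the theorem gives the same conclusion for the polynomial projective invariants of curves in $\C P^d$.

\subsection{Example B: Pure reciprocants}

Let $M=\C^2\subset\C P^2$, and let $\g$ be the affine algebra. The equation of the line at infinity trivializes $\OO(1)$, so $\RR^k$ is a Laurent polynomial ring in one variable over $\bigoplus_b\RR^k_{0,b}$.

The latter algebra consists of the invariants of $SL(2,\C)\ltimes\C^2$. This group is transitive on $\J^1$. The stabilizer of a 1-jet is a Borel subgroup of $SL(2,\C)$, whose character group is generated by $K$. So the algebra is the ring of invariants of the shear $y\p_x$ acting on jets $y=a_2x^2+\dots+a_kx^k$. Up to sign, the shear changes $y$ by $yy'=\frac12(y^2)'$, which is the operator \eqref{eq:syl}. Theorem \ref{Th1} gives Corollary \ref{Cor1}(ii).

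\section{Outlook}

For curves, the denominators in the finiteness theorems of \cite{KL,KS2} cannot be avoided for polynomial relative invariants, whatever the linear algebraic group. Two questions remain open.

The first is the least order at which finite generation fails in a given geometry. Our bound comes from a compactness argument and is not explicit. It would be interesting to find the exact threshold for Halphen's algebra.

The second concerns submanifolds of higher dimension, and geometric structures such as second-order ODEs under point transformations. For surfaces, the natural replacement of the cusp is a cuspidal edge. However, nearby maps have cross-caps, so a compact moduli space would have to include non-immersed jets. The method above does not cover this case.

\begin{thebibliography}{BDHK}

\bibitem[AM]{AM} M.\,F. Atiyah, I.\,G. Macdonald, \emph{Introduction to commutative algebra}, Addison-Wesley (1969).

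\bibitem[BDHK]{BDHK} G. B\'erczi, B. Doran, T. Hawes, F. Kirwan, \emph{Geometric invariant theory for graded unipotent groups and applications}, J. Topol. {\bf 11}, 826--855 (2018).

\bibitem[BM]{BM} F. Bogomolov, M. McQuillan, \emph{Rational curves on foliated varieties}, in: Foliation theory in algebraic geometry, Springer, 21--51 (2016).

\bibitem[DF]{DF} D. Daigle, G. Freudenburg, \emph{A counterexample to Hilbert's fourteenth problem in dimension 5}, J. Algebra {\bf 221}, 528--535 (1999).

\bibitem[De]{De} J.-P. Demailly, \emph{Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials}, Proc. Sympos. Pure Math. {\bf 62}, Part 2, 285--360 (1997).

\bibitem[FO]{FO} M. Fels, P.\,J. Olver, \emph{On relative invariants}, Math. Ann. {\bf 308}, 701--732 (1997).

\bibitem[Go]{Go} P. Gordan, \emph{Beweis, dass jede Covariante und Invariante einer bin\"aren Form eine ganze Function mit numerischen Coefficienten einer endlichen Anzahl solcher Formen ist}, J. Reine Angew. Math. {\bf 69}, 323--354 (1868).

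\bibitem[GG]{GG} C. Gruson, L. Gruson, \emph{Modernity of Halphen's variations on a theme of Monge}, arXiv:1602.04472 (2016).

\bibitem[Ha]{Ha} G.-H. Halphen, \emph{Sur les invariants diff\'erentiels}, Th\`ese, Paris (1878).

\bibitem[Hi]{Hi} D. Hilbert, \emph{\"Uber die Theorie der algebraischen Formen}, Math. Ann. {\bf 36}, 473--534 (1890).

\bibitem[Ho]{Ho} M. Hochster, \emph{Prime ideal structure in commutative rings}, Trans. Amer. Math. Soc. {\bf 142}, 43--60 (1969).

\bibitem[KM]{KM} S. Keel, S. Mori, \emph{Quotients by groupoids}, Ann. of Math. {\bf 145}, 193--213 (1997).

\bibitem[Kn]{Kn} D. Knutson, \emph{Algebraic spaces}, Lecture Notes in Math. {\bf 203}, Springer (1971).

\bibitem[KV]{KV} A. Kresch, A. Vistoli, \emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. {\bf 36}, 188--192 (2004).

\bibitem[KL]{KL} B. Kruglikov, V. Lychagin, \emph{Global Lie--Tresse theorem}, Selecta Math. {\bf 22}, 1357--1411 (2016).

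\bibitem[KS1]{KS1} B. Kruglikov, E. Schneider, \emph{Invariant divisors and equivariant line bundles}, arXiv preprint (2024).

\bibitem[KS2]{KS2} B. Kruglikov, E. Schneider, \emph{Scalar relative differential invariants}, arXiv:2604.15473 (2026).

\bibitem[La]{La} S.\,G. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. {\bf 101}, 88--110 (1975).

\bibitem[LM]{LM} G. Laumon, L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer (2000).

\bibitem[Na]{Na} M. Nagata, \emph{On the 14-th problem of Hilbert}, Amer. J. Math. {\bf 81}, 766--772 (1959).

\bibitem[Ro]{Ro} P. Roberts, \emph{An infinitely generated symbolic blow-up in a power series ring and a new counterexample to Hilbert's fourteenth problem}, J. Algebra {\bf 132}, 461--473 (1990).

\bibitem[Su]{Su} H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. {\bf 14}, 1--28 (1974).

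\bibitem[Sy]{Sy} J.\,J. Sylvester, \emph{Lectures on the theory of reciprocants}, in: Collected mathematical papers, vol.\,IV, Cambridge University Press (1912).

\bibitem[Wi]{Wi} E.\,J. Wilczynski, \emph{Projective differential geometry of curves and ruled surfaces}, Teubner (1906).

\bibitem[Za]{Za} O. Zariski, \emph{The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface}, Ann. of Math. {\bf 76}, 560--615 (1962).

\end{thebibliography}

\end{document}
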